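\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title{The free energy of the SYK model on general hypergraphs\\ at every temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

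\begin{document}
\maketitle

\begin{abstract}
The Sachdev--Ye--Kitaev (SYK) Hamiltonian makes sense on any weighted hypergraph, and its lattice, sparse and multi-flavor versions are widely used in physics. Its free energy was recently computed rigorously for the complete hypergraph, first at high temperature and then at all temperatures.

We compute the annealed and quenched free energies at every temperature, and the ground state energy, for arbitrary hypergraphs with hyperedges of bounded even size and bounded weighted degrees. The only further assumption is that the squared codegrees sum to $o(n)$. For the annealed Gaussian model this assumption is also necessary. The answer is the minimum of a site-dependent Schwinger--Dyson action. It follows that all regular hypergraphs in this class share the SYK free energy, that no hypergraph with the same interaction order and total variance exceeds it, and that there are no first-order transitions. The proof combines (a) a derivation of approximate Schwinger--Dyson equations that uses no symmetry and (b) an induction in which convexity of the microscopic partition function forces these equations to be stable.
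\end{abstract}

\tableofcontents

\section{Introduction}

The SYK model \cite{SY,Kitaev,MS} consists of $n$ Majorana fermions, with an independent random coupling attached to every set of $q$ of them. Many of its applications call for a different interaction pattern. Gu, Qi and Stanford \cite{GQS} placed the model on a lattice, Gross and Rosenhaus \cite{GR} introduced several flavors, and sparse versions were studied in \cite{XSSS,GJRV}. Prakash \cite{Prakash} recently analyzed regular hypergraphs with deterministic couplings, order by order in a diagrammatic expansion. The physics treatment of such models leads to Schwinger--Dyson equations with one Green's function per site or per flavor.

Rigorous work has concentrated on the complete hypergraph. Bounds on the ground state energy were given in \cite{FTW,HO}, and Anschuetz, Chen, Kiani and King \cite{ACKK} showed that the quenched and annealed free energies agree. Gamarnik, Pernice, Schmidhuber and Zlokapa \cite{GPSZ} proved that the free energy has a limit at high temperature and computed it. They listed low temperatures, the link with the Schwinger--Dyson equation, and lattice models among the remaining problems. He \cite{He} solved the first two: for fixed even $q\ge4$ the limit exists at every temperature and is the Schwinger--Dyson value, and the ground state energy converges. Growing $q$ is treated in \cite{He} and by Basu, Kothari and Midha \cite{BKM}. Results of this kind pass to \emph{uniformly random} sparse hypergraphs by the universality theorem of \cite{AGK}; see also \cite{BKM}.

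The proof in \cite{He} relies on two features of the complete hypergraph. The self-energy is a function of averages over all sites, whose fluctuations can be made small. Also, the limit is a single scalar equation with a unique solution. Neither feature survives on a lattice or on a prescribed sparse hypergraph. There the self-energy differs from site to site and is a polynomial in local quantities, and the $n$ equations come from an action whose interaction term is not convex.

\subsubsection*{The main result and the proof technique}

Let $t_I$ be the variance of the coupling of the hyperedge $I$, and let $c_{ij}$ be the total variance of the hyperedges containing both $i$ and $j$. Theorem~\ref{thm:main} gives the free energy at every temperature, up to $o(n)$, whenever the weighted degrees are bounded and $\sum_{i\ne j}c_{ij}^2=o(n)$. Theorem~\ref{thm:converse} shows that the last condition cannot be weakened. The same condition appears in the work of Basak and Mukherjee \cite{BM} on the mean-field approximation for classical Potts models. Our result contains the fixed-$q$ limits of \cite{GPSZ,He}. It also covers lattices of large interaction range or large dimension, every regular linear hypergraph whose degree diverges however slowly, and arbitrary mixtures of flavors and even interaction orders.

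In the first half of the proof we couple weak auxiliary fermions to every site. The device of reading time-dependent correlations from such fermions, through their linear equations of motion, is due to He \cite{He}. We arrange them so that the observables that are read out commute with one another and with the physical fermions. The self-energy of each site then becomes a classical random variable. A double commutator bound, in the spirit of \cite{DLS}, shows that this variable is almost conserved. We deduce that the random self-energies nearly solve the Schwinger--Dyson system. No concentration is claimed at this stage.

In the second half we show that every near-solution is close to one true solution, with constants independent of $n$. To do so we attach a weak bath to each site. At weak interaction the Schwinger--Dyson pressure is concave in the \emph{squares} of the bath couplings. As the interaction grows, stability can be lost only if its Hessian diverges to $-\infty$. But as long as the system is stable, this pressure is a limit of microscopic pressures, and these are convex in the bath couplings \emph{themselves}. The Hessian therefore stays bounded, and the interaction can be increased by a fixed amount. Convexity of the microscopic free energy has been used to control non-convex mean-field problems in classical inference \cite{CMX}, although by a different argument.

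The results are stated in Section~\ref{sec:main} and proved in Sections~\ref{sec:proof} and~\ref{sec:loose}. Examples are given in Section~\ref{sec:examples} and open questions in Section~\ref{sec:open}.

\subsubsection*{Notations and conventions}

The number $n$ is even, $[n]=\{1,\dots,n\}$, and $q\ge 2$ is a fixed even integer. The symbol $\tr$ denotes the normalized trace and $\E$ the expectation over the couplings. Sums over $\omega$ run over $\pi,3\pi,5\pi,\dots$. For functions on $(0,1)$ we write
\[
(F,F')=\frac12\int_0^1F F',\qquad \|F\|^2=\frac12\int_0^1|F|^2,\qquad \hat F(\omega)=\frac12\int_0^1F(\tau)\sin(\omega\tau)\,d\tau .
\]
For $n$-tuples, $(\cdot,\cdot)$ and $\|\cdot\|^2$ are summed over the components. A function is \emph{symmetric} if $F(\tau)=F(1-\tau)$. For such functions $F=4\sum_\omega\hat F(\omega)\sin\omega\tau$ and $(F,F')=4\sum_\omega\hat F\hat F'$. Functions are extended to $\R$ by $F(\tau+1)=-F(\tau)$, and $(F*F')(\tau)=\int_0^1F(\tau-s)F'(s)\,ds$.

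\section{Main result. Free energy on a hypergraph}\label{sec:main}

Let $\gamma_1,\dots,\gamma_n$ be Hermitian operators on $\C^{2^{n/2}}$ with $\gamma_i\gamma_j+\gamma_j\gamma_i=2\delta_{ij}$. For $I=\{i_1<\dots<i_k\}$ with $k$ even, put $\gamma_I=\mathrm i^{k/2}\gamma_{i_1}\cdots\gamma_{i_k}$. These operators are Hermitian, square to the identity, and satisfy $\gamma_I\gamma_{I'}=(-1)^{|I\cap I'|}\gamma_{I'}\gamma_I$.

A \emph{profile} is a family $t=(t_I)$ of nonnegative numbers indexed by the subsets of $[n]$ of even size between $2$ and $q$. Its \emph{degrees} and \emph{codegrees} are
\[
d_i=\sum_{I\ni i}t_I,\qquad c_{ij}=\sum_{I\ni i,j}t_I\quad(i\ne j).
\]
The Hamiltonian and the partition function are
\[
H_t=\sum_I\sqrt{t_I}\,J_I\gamma_I,\qquad Z_t(\beta)=\tr e^{\beta H_t}.
\]
The $J_I$ are independent, have mean zero and variance one, and satisfy $\E e^{xJ_I}\le e^{\kappa x^2}$ for all real $x$ and a fixed $\kappa$. Gaussian and Rademacher couplings are both allowed.

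Some preliminaries are needed to state the answer. For $E\ge0$ let
\[
k_E(\tau)=\frac{\cosh(E(\tau-\frac12))}{\cosh(E/2)},\qquad\text{so that}\qquad \hat k_E(\omega)=\frac{\omega}{\omega^2+E^2}.
\]
Let $\cK$ be the cone of functions $\int k_E\,\nu(dE)$ with $\nu$ a finite positive measure on $[0,\infty)$. Put $\cK_D=\{F\in\cK:F(0)\le D\}$ and $\cG=\{F\in\cK:F(0)=1\}$. Elements of $\cG$ take values in $[0,1]$ and satisfy $0<\omega\hat G\le1$. For $G\in\cG$ and $\Sigma\in\cK$ define
\[
\cS(G)=\sum_\omega\big(\omega\hat G-1-\log(\omega\hat G)\big),\qquad \cL(\Sigma)=\sum_\omega\log\big(1+4\hat\Sigma/\omega\big).
\]

\begin{proposition}[The Dyson map]\label{prop:dyson}
The cone $\cK$ is closed under products, and $\cK_D$ is convex and compact in $L^2$. For each $\Sigma\in\cK$ there is a unique $G=\cD(\Sigma)\in\cG$ with
\[
\hat G(\omega)=\frac1{\omega+4\hat\Sigma(\omega)} .
\]
We have $\|\cD(\Sigma)-\cD(\Sigma')\|_\infty\le C\|\Sigma-\Sigma'\|$ with a universal $C$, and
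\begin{equation}\label{eq:legendre}
\cS(\cD(\Sigma))=\cL(\Sigma)-(\cD(\Sigma),\Sigma),\qquad
\cL(\Sigma)-\cL(\Sigma')=\int_0^1\big(\cD(\theta\Sigma+(1-\theta)\Sigma'),\Sigma-\Sigma'\big)d\theta .
\end{equation}
\end{proposition}

We apply $\cD$ to $n$-tuples componentwise. For $G\in\cG^n$ set
\[
U_t(G)=\frac12\sum_It_I\int_0^1\prod_{j\in I}G_j(\tau)\,d\tau,\qquad V_t(G)_i=\sum_{I\ni i}t_I\prod_{j\in I\setminus i}G_j .
\]
Thus $V_t$ is the gradient of $U_t$, and $V_t(G)_i\in\cK_{d_i}$. The \emph{Schwinger--Dyson system} is $G=\cD(V_t(G))$. Our formula for the free energy is
\begin{equation}\label{eq:P}
P(t)=\inf\big\{\cA_t(G):G\in\cD(\cK)^n\big\},\qquad \cA_t(G)=\sum_{i=1}^n\cS(G_i)+U_t(G).
\end{equation}

\begin{proposition}\label{prop:P}
For every profile $t$ the following hold.
\begin{itemize}
\item[(i)] The infimum \eqref{eq:P} is attained at a solution of the Schwinger--Dyson system.
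\item[(ii)] The limit $\cE(t)=\lim_{\beta\to\infty}P(\beta^2t)/\beta$ exists, and $0\le\cE(t)-P(\beta^2t)/\beta\le n\log2/(2\beta)$ for all $\beta>0$.
\end{itemize}
\end{proposition}

Both propositions are proved in Section~\ref{sec:loose}. Our main result follows.

\begin{theorem}\label{thm:main}
Let $t=t^{(n)}$ be any sequence of profiles with $\max_id_i\le1$ and
\begin{equation}\label{eq:MF}
\sum_{i\ne j}c_{ij}^2=o(n).
\end{equation}
Then for every $\beta\ge0$,
\begin{equation}\label{eq:main}
\log\E Z_t(\beta)=P(\beta^2t)+o(n),\qquad \E\big|\log Z_t(\beta)-P(\beta^2t)\big|=o(n).
\end{equation}
Moreover $\E|\lambda_{\max}(H_t)-\cE(t)|=o(n)$.
\end{theorem}

Since $\sum_jc_{ij}\le q$, condition \eqref{eq:MF} holds whenever $\max_{i\ne j} c_{ij}\to0$. The next theorem shows that \eqref{eq:MF} marks the exact range of the formula.

\begin{theorem}\label{thm:converse}
There are $\beta_0,C>0$ depending only on $q$ such that, for Gaussian couplings, $\max_i d_i\le1$ and $0\le\beta\le\beta_0$,
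\[
\log\E Z_t(\beta)-P(\beta^2t)\ge\frac{\beta^4}{12q}\sum_{i\ne j}c_{ij}^2-C\beta^6n .
\]
Hence for Gaussian couplings the annealed formula in \eqref{eq:main} holds for all $\beta$ if and only if \eqref{eq:MF} holds.
\end{theorem}

We record two consequences. Let $p_q(d)=\inf_{G\in\cD(\cK)}\{\cS(G)+\frac d{2q}\int_0^1G^q\}$.

\begin{corollary}[Regular hypergraphs are universal and extremal]\label{cor:regular}
Suppose all hyperedges have size $q$, and let $\bar d=\frac1n\sum_id_i$. Then $P(\beta^2t)\le n\,p_q(\beta^2\bar d)$ for all $\beta$, with equality if all degrees are equal. Consequently, under \eqref{eq:MF}, a regular profile has the same limiting free energy and ground state energy per site as the complete hypergraph of the same degree.
\end{corollary}

\begin{corollary}[No first-order transitions]\label{cor:smooth}
The function $P$ is concave in $t$. For every profile, $\beta\mapsto P(\beta^2t)$ is convex and continuously differentiable, and its derivative is Lipschitz with constant $\sum_It_I$.
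\end{corollary}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We absorb $\beta^2$ into $t$, so that the degrees are bounded by a constant $D>0$. The couplings are Gaussian until Section~\ref{sec:completion}.

\subsection{Baths and equations of motion}

A \emph{mode} at site $j$, with coupling $\lambda\in\R$ and energy $E\ge0$, is a pair of new Majorana operators $\eta,\eta'$. Given finitely many modes, the Hamiltonian is
\[
\cH=H_t+\sum_{\rm modes}\Big(\lambda\,\mathrm i\gamma_j\eta+\frac E2\,\mathrm i\eta\eta'\Big).
\]
The \emph{bath} at $j$ is $w_j=\sum\lambda^2k_E\in\cK$, summed over the modes at $j$. Baths of this form are called \emph{atomic}. For such baths, realized by a given family of modes, put
\[
\Phi(t,w)=\log\E\tr e^{\cH}-\sum_{\rm modes}\log\cosh(E/2).
\]
Since $\cH$ is affine in the couplings $\lambda$, the function $\Phi$ is convex in them. Also $\|\sum\lambda\eta\|=(\sum\lambda^2)^{1/2}$. Hence adding modes with $\sum\lambda^2\le h^2$ at each site changes $\Phi$ by at most $nh$.

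For $1\ge\tau_1\ge\dots\ge\tau_r\ge0$ and operators $A_k$ that do not depend on $J$, define
\[
\av{A_1(\tau_1)\cdots A_r(\tau_r)}=\frac{\E\tr\big(e^{(1-\tau_1)\cH}A_1e^{(\tau_1-\tau_2)\cH}\cdots A_re^{\tau_r\cH}\big)}{\E\tr e^{\cH}} .
\]
Other orders of the times are handled by time ordering, with a minus sign for each exchange of two odd operators. Correlators are extended antiperiodically in the time of an odd operator. The letter $X$ stands for a product of such insertions, and $\|X\|$ for the product of their operator norms. H\"older's inequality gives $|\av X|\le\|X\|$.

Between insertion times, $\partial_\tau\av{A(\tau)X}=\av{[A,\cH](\tau)X}$. There is no jump when $A$ passes an insertion with which it commutes, or anticommutes if both are odd. For a set $Q$ of sites write
\[
C_Q(\tau,s)=\prod_{k\in Q}\gamma_k(\tau)\gamma_k(s),\qquad \Theta_j(\tau,s)=\sum_{I\ni j}t_IC_{I\setminus j}(\tau,s).
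\]
Inside correlators $C_Q(\tau,s)=A(\tau)A(s)$, where $A$ is a Hermitian unitary multiple of $\prod_{k\in Q}\gamma_k$.

\begin{lemma}\label{lem:eom}
Between insertion times,
\begin{equation}\label{eq:eom}
\partial_\tau\av{\gamma_j(\tau)X}=2\int_0^1\av{\Theta_j(\tau,s)\gamma_j(s)X}\,ds+2\mathrm i\Big\langle\Big(\sum_{{\rm modes\ at\ }j}\lambda\eta\Big)(\tau)X\Big\rangle .
\end{equation}
If $X$ does not involve a given mode at $j$, then for that mode
\begin{equation}\label{eq:mode}
\begin{aligned}
\av{\eta(s)X}&=\mathrm i\lambda\int_0^1k_E(a)\av{\gamma_j(s+a)X}\,da,\\
\av{\eta'(s)X}&=-\lambda\int_0^1\frac{\sinh(E(a-\frac12))}{\cosh(E/2)}\av{\gamma_j(s+a)X}\,da .
\end{aligned}
\end{equation}
In that case the mode contributes $2\lambda^2\int_0^1k_E(\tau-s)\av{\gamma_j(s)X}\,ds$ to \eqref{eq:eom}.
\end{lemma}

\begin{proof}
For $j\in I$ write $\gamma_I=\mathrm i\gamma_j\chi$, where $\chi$ is an odd Hermitian unitary in the other sites of $I$. Then $[\gamma_j,\gamma_I]=2\mathrm i\chi$. Gaussian integration by parts replaces $J_I$ by the insertion $\sqrt{t_I}\int_0^1\gamma_I(s)ds$. So $I$ contributes
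\[
2\mathrm it_I\int_0^1\av{\chi(\tau)\,\mathrm i\gamma_j(s)\chi(s)X}ds=2t_I\int_0^1\av{\chi(\tau)\chi(s)\gamma_j(s)X}ds .
\]
Together with $[\gamma_j,\mathrm i\gamma_j\eta]=2\mathrm i\eta$ this gives \eqref{eq:eom}.

The operators $b_\pm=\eta\pm\mathrm i\eta'$ satisfy $[b_\pm,\cH]=\pm Eb_\pm-2\mathrm i\lambda\gamma_j$. The function $\av{b_\pm(s)X}$ is continuous and antiperiodic. Solving its linear equation gives
\[
\av{b_\pm(s)X}=\frac{2\mathrm i\lambda}{1+e^{\mp E}}\int_0^1e^{\mp Ea}\av{\gamma_j(s+a)X}da,
\]
which is \eqref{eq:mode}. The last claim holds because the antiperiodic extension of $k_E$ is odd.
\end{proof}

We shall invert equations of this type as follows. Let $F$ be Lipschitz on $[0,1]$ with $F(0)=F(1)$, and let $\Sigma\in\cK$. Then
\begin{equation}\label{eq:invert}
F'=2\Sigma*F+r\quad\Longrightarrow\quad F=F(0)\,\cD(\Sigma)+\tfrac12\cD(\Sigma)*r .
\end{equation}
Indeed, with $\tilde F=\int_0^1e^{\mathrm i\omega\tau}F\,d\tau$ and $\omega$ an odd multiple of $\pi$ of either sign, the equation reads $-2F(0)-\mathrm i\omega\tilde F=4\mathrm i\hat\Sigma\tilde F+\tilde r$. The corresponding transform of $\cD(\Sigma)$ is $2\mathrm i/(\omega+4\hat\Sigma)$.

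When $t=0$, Lemma~\ref{lem:eom} and \eqref{eq:invert} give $\av{\gamma_j(\cdot)\gamma_j(0)}=\cD(w_j)$. Then \eqref{eq:mode} gives $\partial_\lambda\Phi=\av{\mathrm i\gamma_j\eta}=2\lambda(k_E,\cD(w_j))$. By \eqref{eq:legendre},
\begin{equation}\label{eq:free}
\Phi(0,w)=\sum_j\cL(w_j).
\end{equation}

\subsection{Approximate Schwinger--Dyson equations}

In this subsection $t$ has degrees at most $D$ and codegrees at most $\eps$, and $w$ is atomic with $w_j(0)\le M$. We fix $h=1/m$ for an integer $m\ge2$. Constants in $O(\cdot)$ depend only on $q,D,M$, while constants $C_h$ may depend on $h$ as well. The symbol $o(1)$ denotes a quantity that tends to zero as $\eps\to0$ with $q,D,M,h$ fixed. It is uniform in $n,t,w$ and in all sites and times.

\begin{proposition}\label{prop:approx}
One can add to each site a finite family of modes, depending only on $h$ and with $\sum\lambda^2\le h^2$, for which the following holds. There is a random $\Sigma\in\cK_D^n$, with expectation denoted by $\bE$, such that $\Gamma=\cD(\Sigma+w)$ satisfies, for all $i$, $I$ and $u\in(0,1)$,
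\begin{align}
\bE\|\Sigma_i-V_t(\Gamma)_i\|^2&=O(\sqrt h)+o(1),\label{eq:approx1}\\
\av{\gamma_I(u)\gamma_I(0)}&=\bE\prod_{k\in I}\Gamma_k(u)+O(h)+o(1).\label{eq:approx2}
\end{align}
The correlator is taken in the system with the added modes.
\end{proposition}

We call the added modes \emph{probes} and begin with their construction. By \eqref{eq:mode}, each Majorana operator of a mode at $k$ acts inside correlators as $\gamma_k$ smeared against a kernel. For integer energies, the complex span of these kernels is the span of $e^{Ea}$, $E\in\mathbb Z$, which is dense in $L^1[0,1]$. Choose finitely many of the kernels whose span contains functions $\phi_0,\dots,\phi_{m-1}$ with
\[
\|\phi_l-h^{-1}\mathbf 1_{[lh,(l+1)h]}\|_{L^1}\le h .
\]
At each site $k$, and for each ordered pair of chosen kernels, attach two fresh modes. Let $\xi$ be the Majorana operator of the first mode that produces the first kernel, and $\xi'$ that of the second mode that produces the second kernel. Call $\mathrm i\xi\xi'$ a \emph{probe observable}. Give all probes the same nonzero coupling, small enough that $\sum\lambda^2\le h^2$ at each site.

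No mode is used twice. The probe observables therefore commute with each other, with every $\gamma_j$, and with the modes of $w$. Let $x=(x_k)_{k\in[n]}$ be their joint eigenvalues, grouped by site. We identify a complex function $f(x)$ with the corresponding operator, inserted at time $0$ unless stated otherwise. Then $\bE f=\av f$ defines a probability law for $x$.

For $u\in(0,1)$ let $l=\max(1,\lfloor u/h\rfloor)$. Applying \eqref{eq:mode} twice, we find a complex linear combination $o_k^u$ of the probe observables at $k$ such that
\begin{equation}\label{eq:o}
\av{o_k^u(s)X}=\int_0^1\!\!\int_0^1\phi_l(a)\phi_0(b)\av{\gamma_k(s+a)\gamma_k(s+b)X}\,da\,db
\end{equation}
whenever $X$ does not involve the probes at $k$. It depends on $u$ only through $l$, and $\|o^u_k\|\le C_h$. The classical counterpart of $\Theta_j$ is
\[
Y_j(u)=\sum_{I\ni j}t_I\prod_{k\in I\setminus j}o_k^u .
\]

Let $\delta_kf$ be the largest change in $f$ caused by changing $x_k$ alone. Call $f$ \emph{spread} if
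\[
\|f\|_\infty\le C_h,\qquad \max_k\delta_kf\le C_h\eps,\qquad \sum_k\delta_kf\le C_h .
\]
The function $Y_j(u)$ is spread, because $\delta_kY_j(u)\le C_hc_{jk}$ for $k\ne j$ and $\delta_jY_j(u)=0$. Bounded Lipschitz functions of boundedly many spread functions are spread, with a larger $C_h$. So are linear combinations of spread functions with bounded total weight. The estimates below are uniform over spread functions with a given $C_h$.

\begin{lemma}[Spread functions are almost conserved]\label{lem:slow}
Let $f$ be spread, and suppose that every factor of $X$ commutes with $f$.
\begin{itemize}
\item[(a)] $|\av{f(s)X}-\av{f(0)X}|\le C_h\sqrt\eps\,\|X\|$ for all $s\in[0,1]$.
\item[(b)] $|\av{fX}|\le(2\bE|f|+o(1))\|X\|$.
\item[(c)] If $f\ge0$ and $Q$ is a set of sites, there is $G\in\cG$ such that $\av{fC_Q(u,0)}=(\bE f)G(u)+o(1)$ for all $u\in(0,1)$.
\end{itemize}
\end{lemma}

\begin{proof}
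(a) We may take $f$ real. Let $\cH_k$ be the sum of the terms of $\cH$ that contain probes at $k$. All other terms commute with $f$. Freezing $x_k$ at a fixed value turns $f$ into a function $f^k$ that commutes with $\cH_k$. Hence $[f,[f,\cH_k]]=[f-f^k,[f-f^k,\cH_k]]$, and
\[
\|[f,[f,\cH]]\|\le4\sum_k\|\cH_k\|(\delta_kf)^2\le C_h\eps=:\eps'.
\]
Let $B=\mathrm i[\cH,f]$, which is Hermitian and does not depend on $J$. For real $\theta$, Taylor's formula gives
\[
\|e^{-\mathrm i\theta f}\cH e^{\mathrm i\theta f}-\cH-\theta B\|\le\theta^2\eps'/2,\qquad\text{and so}\qquad \tr e^{\cH+\theta B}\le e^{\theta^2\eps'/2}\tr e^{\cH}.
\]
For complex $\theta$, let $F(\theta)$ be obtained from $\av X$ by replacing $\cH$ with $\cH+\theta B$ on the time interval $[0,s]$, in the numerator only. By the Trotter formula and H\"older's inequality, the Schatten $1/a$-norm of $e^{a(\cH+\theta B)}$, taken with respect to $\tr$, is at most $(\tr e^{\cH+(\Re\theta)B})^a$ for $0<a\le1$. A second use of H\"older's inequality shows that the entire function $F$ satisfies $|F(\theta)|\le e^{|\theta|^2\eps'/2}\|X\|$. Cauchy's estimate on the circle $|\theta|=1/\sqrt{\eps'}$ gives $|F'(0)|\le2\sqrt{\eps'}\|X\|$. Finally,
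\[
F'(0)=\int_0^s\av{B(s')X}ds'=-\mathrm i\big(\av{f(s)X}-\av{f(0)X}\big).
\]

(b) and (c). Suppose first that $f\ge0$. Fix $\rho>0$ and let $g=\log(f+\rho)$, which is spread with a constant depending also on $\rho$. Let $\av\cdot_g$ denote correlators for the Hamiltonian $\cH+g$. Expand in a Dyson series and move each copy of $g$ to time $0$ by (a):
\[
\frac{\E\tr e^{\cH+g}}{\E\tr e^{\cH}}\av X_g=\sum_{r\ge0}\frac1{r!}\int_{[0,1]^r}\av{g(s_1)\cdots g(s_r)X}\,ds=\av{(f+\rho)X}+o(1)\|X\| .
\]
The errors are summable, since the $r$-th one is at most $r\|g\|_\infty^{r-1}C_h\sqrt\eps\|X\|/r!$. Taking $X=1$ identifies the ratio on the left as $\bE f+\rho+o(1)$.

Now $|\av X_g|\le\|X\|$, which gives (b) for $f\ge0$ on letting $\rho\to0$ after $\eps\to0$. For complex $f$, split the real and imaginary parts into positive and negative parts.

For (c), let $A$ be a Hermitian unitary and let $E_a$ be the eigenvalues of $\cH+g$. Then $\av{A(u)A(0)}_g$ is proportional to $\E\sum_{a,b}|A_{ab}|^2e^{(1-u)E_a+uE_b}$. Symmetrizing in $a$ and $b$ shows that this function belongs to $\cG$. Again let $\rho\to0$.
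\end{proof}

\begin{lemma}[Reading out the self-energy]\label{lem:read}
Let $f$ be spread. Let $X$ be a product of insertions $\gamma_k$ with $k\in Q\cup\{j\}$, where $j\notin Q$ and $|Q|\le q$. Then for $\tau-s\notin\mathbb Z$,
\[
\av{f\,\Theta_j(\tau,s)X}=\av{f\,Y_j(\tau-s)X}+O(h)\,\bE|f|+o(1),
\]
where $fY_j(\tau-s)$ is a function of $x$ inserted at time $0$.
\end{lemma}

\begin{proof}
Each set $I\setminus j$ has odd size, so both sides are antiperiodic in $\tau$. We may therefore assume $u=\tau-s\in(0,1)$. The hyperedges $I\ni j$ that meet $Q$ have total weight at most $q\eps$ and contribute $o(1)$ to both sides.

Fix any other $I\ni j$. Freeze the variables $x_k$, $k\in I\setminus j$, in $f$. This costs $o(1)$, and the frozen function $f^\circ$ is spread. By \eqref{eq:o}, the correlator $\av{f^\circ\prod_{k\in I\setminus j}o_k^u(s)X}$ is the integral of
\[
\Big\langle f^\circ\prod_{k\in I\setminus j}\gamma_k(s+a_k)\gamma_k(s+b_k)\,X\Big\rangle
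\]
against $\prod_k\phi_l(a_k)\phi_0(b_k)$. By Lemma~\ref{lem:slow}(b) this integrand is $O(\bE|f|)+o(1)$.

The integrand is continuous on the region where $0<a_k-b_k<1$ for all $k$. Its partial derivatives there are given by \eqref{eq:eom}. All insertions that appear in them commute with $f^\circ$, including the probes at $k$. So the derivatives are also $O(\bE|f|)+o(1)$.

We may therefore replace the kernels by the normalized indicators, and then replace $(a_k,b_k)$ by $(u,0)$, with total error $O(h)\bE|f|+o(1)$. To finish, unfreeze $f$, sum over $I$, and move $Y_j(u)$ from time $s$ to time $0$ by Lemma~\ref{lem:slow}(a).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
\emph{Step 1. $Y_j$ is close to $\cK_D$.} The function $u\mapsto Y_j(u)$ lies in a bounded subset of a finite-dimensional space of step functions, and this subset can be chosen to depend only on $q,D,h$. Take a finite Lipschitz partition of unity $(\psi_r)$ on it, with supports of diameter at most $h$. Let $y_r$ be a point in the support of $\psi_r$, and let $\sigma_r$ be the point of $\cK_D$ nearest to $y_r$.

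The functions $f_r=\psi_r(Y_j)$ are spread and nonnegative. By Lemma~\ref{lem:read} with $X=1$ and Lemma~\ref{lem:slow}(c), $\bE[f_rY_j]$ is within $O(h)\bE f_r+o(1)$ of $(\bE f_r)\cK_D$. It is also within $h\,\bE f_r$ of $(\bE f_r)y_r$. Thus
\[
(\bE f_r)\|y_r-\sigma_r\|=O(h)\bE f_r+o(1).
\]
Define $\Sigma_j=\sum_rf_r\sigma_r\in\cK_D$. Summing over the finitely many $r$ gives
\begin{equation}\label{eq:YSigma}
\bE\|Y_j-\Sigma_j\|=O(h)+o(1).
\end{equation}
For each $u$ the function $\Sigma_j(u)$ of $x$ is spread. By Proposition~\ref{prop:dyson}, so are $\Gamma_j(u)$ and $V_t(\Gamma)_i(u)$.

\emph{Step 2. Factorization.} Let $X=C_Q(u,0)$ with $|Q|<q$, and let $j\notin Q$. Let $\Pi_x$ be the spectral projection belonging to the value $x$, and put
\[
F_x(\tau)=\av{\Pi_x\gamma_j(\tau)\gamma_j(0)X},\qquad r_x=F_x'-2(\Sigma_j(x)+w_j)*F_x .
\]
The function $F_x$ is Lipschitz on $(0,1)$. By $\gamma_j^2=1$ and cyclicity of the trace, $F_x(0+)=F_x(1-)=\av{\Pi_xX}$. We claim that for every spread $f$ with $|f|\le1$,
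\begin{equation}\label{eq:residual}
\sum_xf(x)r_x(\tau)=O(h)+o(1).
\end{equation}
To see this, apply \eqref{eq:eom} to $\av{f\gamma_j(\tau)\gamma_j(0)X}$. The probes contribute at most $2h$. The modes of $w$ give exactly the convolution with $2w_j$. In the remaining term, Lemma~\ref{lem:read} replaces $\Theta_j$ by $Y_j$. Then Lemma~\ref{lem:slow}(b) and \eqref{eq:YSigma} replace $Y_j$ by $\Sigma_j$. This proves \eqref{eq:residual}.

By \eqref{eq:invert}, $F_x=F_x(0)\Gamma_j(x)+\frac12\Gamma_j(x)*r_x$ for every $x$. Multiply by $f(x)$ and sum over $x$. The convolution term is controlled by \eqref{eq:residual}, applied to the spread functions $f\,\Gamma_j(u-s)$. We obtain
\[
\av{f\gamma_j(u)\gamma_j(0)X}=\av{f\,\Gamma_j(u)X}+O(h)+o(1).
\]
Removing the sites one at a time gives, for $|Q|\le q$ and spread $f$ with $|f|\le1$,
\begin{equation}\label{eq:factor}
\av{fC_Q(u,0)}=\bE\Big[f\prod_{k\in Q}\Gamma_k(u)\Big]+O(h)+o(1).
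\end{equation}
The case $f=1$ is \eqref{eq:approx2}.

\emph{Step 3. Closing the equations.} Let $\Delta=Y_i(u)-V_t(\Gamma)_i(u)$, and let $f=\bar\Delta/\max(1,|\Delta|)$, which is spread. By Lemma~\ref{lem:read} and \eqref{eq:factor}, both $\bE[fY_i(u)]$ and $\bE[fV_t(\Gamma)_i(u)]$ equal $\av{f\Theta_i(u,0)}$ up to $O(h)+o(1)$. Hence
\[
\bE\min(|\Delta|,|\Delta|^2)=O(h)+o(1),
\]
and therefore $\bE|\Delta|=O(\sqrt h)+o(1)$. Together with \eqref{eq:YSigma} this bounds the expected $L^1$ distance between $\Sigma_i$ and $V_t(\Gamma)_i$. Both functions take values in $[0,D]$, so \eqref{eq:approx1} follows.
\end{proof}

\subsection{Stability}

We now study the system with a general bath $w\in\cK^n$,
\begin{equation}\label{eq:SDw}
G=\cD(V_t(G)+w).
\end{equation}
It always has a solution, by Schauder's theorem applied to $\Sigma\mapsto V_t(\cD(\Sigma+w))$ on $\cK_D^n$.

Given $G\in\cG^n$, we define operators on $n$-tuples of real symmetric $L^2$ functions. The operator $\Lambda$ multiplies the $\omega$-th coefficient of the $i$-th component by $4\hat G_i(\omega)^2\le4/\omega^2<1$. The operator $W_t$ is the derivative of $V_t$ at $G$. It acts pointwise in $\tau$ by a symmetric matrix with zero diagonal and entries in $[0,c_{ij}]$. Hence $\|W_t\|\le q\max_id_i$. The same bound holds for the Lipschitz constant of $V_t$ on $\cG^n$. Put $K=qD$ and
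\[
T_t=1+\Lambda^{1/2}W_t\Lambda^{1/2}.
\]

Next we choose a regularizing bath. The span of $k_0,k_1,k_2,\dots$ consists of the polynomials in $\cosh(\tau-\frac12)$, so it is dense among the symmetric functions. The multiplier $\Lambda_0^{1/2}=2/\omega$ is a compact operator. Hence there is $L=L(q,D)$ such that the orthogonal projection $\Pi$ onto $\cV=\operatorname{span}(k_0,\dots,k_L)$ satisfies
\begin{equation}\label{eq:L}
\|(1-\Pi)\Lambda_0^{1/2}\|^2\le\frac1{2K}.
\end{equation}
Let $C_L$ be such that $\sum_az_a^2\le C_L\|\sum_az_ak_a\|^2$ for all real $z_0,\dots,z_L$. Fix $\delta>0$ and define
\[
w^\delta_i=\delta\sum_{a=0}^Lk_a,\qquad \cB=w^\delta+\cK^n,\qquad b=\frac{C_L}{4\delta},\qquad c=\frac1{2(1+Kb)} .
\]
For $0\le d\le D$ and $c'>0$, let $\mathsf S(d,c')$ be the following statement.
\begin{quote}
For every $n$, every profile with degrees at most $d$, and every $w\in\cB$, the system \eqref{eq:SDw} has exactly one solution, and $T_t\ge c'$ at that solution.
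\end{quote}
When the solution $G$ is unique we write $P(t,w)=\cA_t(G)+(w,G)$.

\begin{proposition}\label{prop:stable}
The statement $\mathsf S(D,c)$ holds.
\end{proposition}

The proof rests on the next lemma, whose last part improves the constant in its own hypothesis.

\begin{lemma}\label{lem:boot}
Assume $\mathsf S(d,c')$ for some $c'>0$, and put $R=\Lambda^{1/2}T_t^{-1}\Lambda^{1/2}$, so that $0\le R\le1/c'$. The following hold for profiles with degrees at most $d$ and baths in $\cB$.
\begin{itemize}
\item[(a)] The solution $G$ is continuous in $(t,w)$. Along any $C^1$ path of parameters,
\[
\dot G=-R\big(V_{\dot t}(G)+\dot w\big),\qquad \dot P=U_{\dot t}(G)+(\dot w,G).
\]
In particular $P(t,w)$ is concave in $(t,w)$.
\item[(b)] If $\Sigma\in\cK^n$ and $\Gamma=\cD(\Sigma+w)$, then $\|\Gamma-G\|\le\frac1{c'}e^{K/c'}\|\Sigma-V_t(\Gamma)\|$.
\item[(c)] For each $M$, we have $|\Phi(t,w)-P(t,w)|/n\to0$ as $\max_{i\ne j} c_{ij}\to0$, uniformly in $n$, in $t$, and in atomic $w$ with $w_i(0)\le M$.
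\item[(d)] The statement $\mathsf S(d,c)$ holds.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Continuity, in the uniform norm for $G$, follows from uniqueness, the compactness of $\cK_D$, and Proposition~\ref{prop:dyson}. Let $G,G'$ be the solutions at $(t,w)$ and $(t',w')$. The identity $\widehat{\cD\Sigma}-\widehat{\cD\Sigma'}=-4\,\widehat{\cD\Sigma}\,\widehat{\cD\Sigma'}(\hat\Sigma-\hat\Sigma')$ gives
\[
(1+\bar\Lambda\bar W)(G'-G)=-\bar\Lambda\big(V_{t'-t}(G')+w'-w\big).
\]
Here $\bar\Lambda$ is the multiplier $4\hat G_i\hat G_i'$, and $\bar W$ is the average of $W_t$ along the segment from $G$ to $G'$. As $(t',w')\to(t,w)$, these operators converge in norm to $\Lambda$ and $W_t$. The operator $1+\Lambda W_t$ is invertible because $T_t$ is, and $(1+\Lambda W_t)^{-1}\Lambda=R$. This proves the formula for $\dot G$.

With $\Sigma=V_t(G)+w$, \eqref{eq:legendre} shows that $\sum_i\cS(G_i)$ has derivative $-(\Sigma,\dot G)$. This cancels the other terms containing $\dot G$ and gives the formula for $\dot P$. Along an affine path, $\ddot P=-(v,Rv)\le0$ with $v=V_{\dot t}(G)+\dot w$.

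(b) Let $G^\theta$ be the solution at $(\theta t,w+(1-\theta)\Sigma)$. Then $G^0=\Gamma$ and $G^1=G$. By (a),
\[
\|\dot G^\theta\|\le\frac1{c'}\|V_t(G^\theta)-\Sigma\|\le\frac1{c'}\big(K\|G^\theta-\Gamma\|+\|V_t(\Gamma)-\Sigma\|\big).
\]
Gronwall's inequality gives the claim.

(c) Let $\Phi^h$ be $\Phi$ for the system with probes, so that $|\Phi^h-\Phi|\le nh$. Gaussian integration by parts gives
\[
\frac d{d\theta}\Phi^h(\theta t,w)=\frac12\sum_It_I\int_0^1\av{\gamma_I(u)\gamma_I(0)}\,du .
\]
Apply Proposition~\ref{prop:approx} to the profile $\theta t$. By \eqref{eq:approx2} the right side is $\bE U_t(\Gamma)+n(O(h)+o(1))$. Let $G$ be the solution at $(\theta t,w)$. By (b) and \eqref{eq:approx1},
\[
\bE\|\Gamma-G\|\le\frac1{c'}e^{K/c'}\sqrt n\,\big(O(h^{1/4})+o(1)\big).
\]
Also $|U_t(\Gamma)-U_t(G)|\le D\sqrt n\|\Gamma-G\|$, and $U_t(G)=\frac d{d\theta}P(\theta t,w)$ by (a). At $\theta=0$ we have $\Phi(0,w)=P(0,w)$, by \eqref{eq:free} and \eqref{eq:legendre}. Integrate over $\theta\in[0,1]$, let the codegrees tend to zero, and then let $h\to0$.

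(d) Fix $n$ and $t$. Define the \emph{$N$-fold blow-up} $t^{[N]}$ on $[n]\times[N]$ as follows. For each hyperedge $I$ and each choice of one copy of every $i\in I$, the resulting set receives weight $t_I/N^{|I|-1}$. The degrees are unchanged, and the codegrees are at most $D/N$. Give each copy of $i$ the bath $w_i$, and call the result $w^{[N]}$. Copying the solution $G$ gives the solution of the blown-up system. So for atomic $w\in\cB$, part (c) yields
\begin{equation}\label{eq:blowup}
P(t,w)=\frac1NP(t^{[N]},w^{[N]})=\lim_{N\to\infty}\frac1N\Phi(t^{[N]},w^{[N]}).
\end{equation}
Therefore $P$ is convex in the couplings of the modes, as long as the bath stays in $\cB$.

Suppose that $w$ is atomic and that the coefficient $\lambda_{ia}^2$ of $k_a$ in $w_i$ exceeds $\delta$ for all $i$ and all $0\le a\le L$. Let $v\in\cV^n$, with $v_i=\sum_az_{ia}k_a$. Replace $\lambda_{ia}$ by $\lambda_{ia}+\theta z_{ia}/(2\lambda_{ia})$. The bath stays in $\cB$ for small $|\theta|$, and $\dot w=v$ at $\theta=0$. Convexity and (a) give
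\[
0\le\ddot P=\sum_{i,a}\frac{z_{ia}^2}{2\lambda_{ia}^2}(k_a,G_i)-(v,Rv).
\]
Since $(k_a,G_i)\le\frac12$, we conclude that
\begin{equation}\label{eq:Rbound}
(v,Rv)\le b\|v\|^2\qquad\text{for all }v\in\cV^n .
\end{equation}
The baths just considered are dense in $\cB$, and $R$ is continuous in $w$. So \eqref{eq:Rbound} holds throughout $\cB$.

Now take any $y$ and put $f=\Lambda^{1/2}y$. For $v\in\cV^n$, the Cauchy--Schwarz inequality gives $(f,v)^2\le(y,T_ty)(v,Rv)$. Thus $\|\Pi f\|^2\le b\,(y,T_ty)$. By \eqref{eq:L} and $\omega\hat G_i\le1$, we also have $\|(1-\Pi)f\|^2\le\|y\|^2/(2K)$. Hence
\[
(y,T_ty)\ge\|y\|^2-K\|f\|^2\ge\tfrac12\|y\|^2-Kb\,(y,T_ty),
\]
which says that $T_t\ge c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stable}]
The statement $\mathsf S(0,c)$ is trivial. Assume $\mathsf S(d,c)$ and let $d_1=\min(D,d+c/(2q))$. Given $t$ with degrees at most $d_1$, write $t=t'+t''$ with $t'=(d/d_1)t$. Then $t'$ has degrees at most $d$, and $t''$ has degrees at most $c/(2q)$.

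Any solution $G$ at $(t,w)$ is also the solution at $(t',w+V_{t''}(G))$, and this bath lies in $\cB$. Therefore $T_t\ge T_{t'}-\|W_{t''}\|\ge c/2$ at $G$. If $G$ and $G'$ are two solutions at $(t,w)$, then Lemma~\ref{lem:boot}(a), applied along the segment between the two baths, gives
\[
\|G-G'\|\le\frac1c\|V_{t''}(G)-V_{t''}(G')\|\le\frac12\|G-G'\| .
\]
So $G=G'$, and $\mathsf S(d_1,c/2)$ holds. Lemma~\ref{lem:boot}(d) improves this to $\mathsf S(d_1,c)$. The step size $c/(2q)$ is fixed, so finitely many steps reach $D$.
\end{proof}

\subsection{Proof completion}\label{sec:completion}

\paragraph{Removing the bath.} We claim that
\begin{equation}\label{eq:delta}
0\le P(t,w^\delta)-P(t)\le\tfrac12n(L+1)\delta .
\end{equation}
The left inequality follows from the definitions. For $\Sigma\in\cK^n$, the tuple $G=\cD(\Sigma+w^\delta)$ is the solution at $(0,\Sigma+w^\delta)$. Concavity along the segment from this point to $(t,w^\delta)$ gives
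\[
P(t,w^\delta)\le P(0,\Sigma+w^\delta)+U_t(G)-(\Sigma,G)=\cA_t(G)+(w^\delta,G).
\]
As $\delta\to0$ the right side tends to $\cA_t(\cD(\Sigma))$, by Proposition~\ref{prop:dyson}. Hence $P(t,w^\delta)\to P(t)$. By Lemma~\ref{lem:boot}(a) we have $0\le\partial_\delta P(t,w^\delta)\le n(L+1)/2$, and \eqref{eq:delta} follows.

We also have $|\Phi(t,w^\delta)-\Phi(t,0)|\le n\sqrt{(L+1)\delta}$, and $L$ does not depend on $\delta$. Apply Lemma~\ref{lem:boot}(c) and then let $\delta\to0$. For Gaussian couplings and $\eps=\max c_{ij}\to0$, this proves
\begin{equation}\label{eq:annealed}
\log\E\tr e^{H_t}=P(t)+o(n).
\end{equation}

\paragraph{The quenched free energy.} We adapt the argument of \cite{ACKK} to the hypergraph. Fix a state $\varphi$ and a site $i$. Put $m_I=\varphi(\gamma_I)$ and $A=\sum_{I\ni i}t_Im_I\gamma_I$. Two hyperedges that share only the site $i$ give anticommuting terms. Using $2|m_Im_{I'}|\le m_I^2+m_{I'}^2$,
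\[
\varphi(A)^2\le\varphi(A^2)\le\sum_{\substack{I,I'\ni i\\|I\cap I'|\ge2}}t_It_{I'}|m_Im_{I'}|\le q\eps\sum_{I\ni i}t_Im_I^2=q\eps\,\varphi(A).
\]
Summing over $i$ gives $\sum_It_Im_I^2\le q\eps n$. When $\varphi$ is the Gibbs state, the left side is $|\nabla_J\log\tr e^{H_t}|^2$. Gaussian concentration now gives
\[
0\le\log\E\tr e^{H_t}-\E\log\tr e^{H_t}\le q\eps n/2 .
\]

\paragraph{General couplings and condition \eqref{eq:MF}.} We use Lindeberg's method, as in \cite{AGK}. For Hermitian $A$, the function $z(x)=\tr e^{A+x\gamma_I}$ satisfies $|z^{(k)}(x)|\le z(x)\le e^{|x|}z(0)$, by H\"older's inequality. The same bounds hold after averaging over $A$, and the first three derivatives of $\log z$ are bounded by a universal constant. Taylor's formula therefore has two consequences, for both $\log\E\tr e^{H_t}$ and $\E\log\tr e^{H_t}$. Deleting the hyperedge $I$ changes them by $O(t_I)$. Replacing $J_I$ by a Gaussian changes them by $O(t_I^{3/2})$. The constants depend only on $D$ and $\kappa$. By \eqref{eq:P}, deleting $I$ changes $P(t)$ by at most $t_I/2$.

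Under \eqref{eq:MF}, choose $\eps\to0$ so slowly that $\eps^{-1}\sum c_{ij}^2=o(n)$. Delete every hyperedge containing a pair with $c_{ij}>\eps$. The deleted weight is at most $\eps^{-1}\sum c_{ij}^2=o(n)$. The remaining hyperedges have $t_I\le\eps$, so making their couplings Gaussian costs $O(n\sqrt\eps)$. Thus \eqref{eq:annealed} and its quenched version hold under the hypotheses of the theorem. The Efron--Stein inequality gives $\operatorname{Var}\log\tr e^{H_t}\le\sum_It_I=O(n)$. This completes the proof of \eqref{eq:main}.

\paragraph{The ground state energy.} Since the dimension is $2^{n/2}$,
\begin{equation}\label{eq:edge}
0\le\lambda_{\max}(H_t)-\frac1\beta\log Z_t(\beta)\le\frac{n\log2}{2\beta}.
\end{equation}
Combine this with \eqref{eq:main} and Proposition~\ref{prop:P}(ii), whose proof below uses only \eqref{eq:main}. We get $\E|\lambda_{\max}(H_t)-\cE(t)|\le n\log2/\beta+o(n)$ for every $\beta>0$. Letting $\beta\to\infty$ finishes the proof of Theorem~\ref{thm:main}. \qed

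\section{Loose ends. Proofs of the remaining statements}\label{sec:loose}

\begin{proof}[Proof of Proposition~\ref{prop:dyson}]
The product $k_Ek_{E'}$ is a positive combination of $k_{E+E'}$ and $k_{|E-E'|}$, so $\cK$ is closed under products. The map $E\mapsto k_E\in L^2$ extends continuously to $[0,\infty]$ with $k_\infty=0$. Thus $\cK_D$ is a continuous affine image of the compact set of positive measures on $[0,\infty]$ of mass at most $D$.

Let $\Sigma=\int k_E\,d\nu$, and let $\nu_s$ be the even measure on $\R$ whose image under $E\mapsto|E|$ is $\nu$. On $\C\oplus L^2(\nu_s)$ consider the self-adjoint operator $\mathsf L(z,f)=(2\int f\,d\nu_s,\ 2z+Ef)$. The Schur complement formula shows that the diagonal entry of $(\omega-\mathrm i\mathsf L)^{-1}$ at the vector $(1,0)$ equals $1/(\omega+4\hat\Sigma(\omega))$. This number is real. So it equals $\int\omega(\omega^2+E^2)^{-1}\mu(dE)$, where $\mu$ is the spectral measure of $(1,0)$. Hence $\cD(\Sigma)=\int k_{|E|}\,d\mu$ belongs to $\cG$.

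The coefficients of $\cD(\Sigma)-\cD(\Sigma')$ are at most $4|\hat\Sigma-\hat\Sigma'|/\omega^2$ in absolute value, which gives the Lipschitz bound. The identities \eqref{eq:legendre} hold frequency by frequency, and the series converge absolutely because $\hat\Sigma\le\Sigma(0)/\omega$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:P}]
(i) Let $G^\delta$ be the solution at $(t,w^\delta)$. Along a subsequence $\delta\to0$, the tuples $V_t(G^\delta)$ converge to some $\Sigma\in\cK_D^n$. By Proposition~\ref{prop:dyson}, $G=\cD(\Sigma)$ satisfies $\Sigma=V_t(G)$, and $P(t,w^\delta)\to\cA_t(G)$. By \eqref{eq:delta} this limit is $P(t)$.

(ii) By \eqref{eq:blowup} and \eqref{eq:delta}, $P(t^{[N]})=NP(t)$. So \eqref{eq:main} gives, for Gaussian couplings,
\begin{equation}\label{eq:limit}
P(\beta^2t)=\lim_{N\to\infty}\frac1N\E\log Z_{t^{[N]}}(\beta)=\lim_{N\to\infty}\frac1N\log\E Z_{t^{[N]}}(\beta).
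\end{equation}
Thus $P(\beta^2t)$ is convex in $\beta$ and vanishes at $\beta=0$. It follows that $P(\beta^2t)/\beta$ is nondecreasing on $(0,\infty)$. Applying \eqref{eq:edge} to $t^{[N]}$ shows that $P(\beta'^2t)/\beta'\le P(\beta^2t)/\beta+n\log2/(2\beta)$ for all $\beta,\beta'>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
We use the chord expansion that also underlies \cite{GPSZ}. Put $z=\beta^2$. On triples $x=(I,u,v)$ with $0<u<v<1$, let $\mu$ be the measure $z\,t_I\,du\,dv$. Let $\zeta(x,x')=-2$ if the two chords cross and $|I\cap I'|$ is odd, and let $\zeta(x,x')=0$ otherwise. Wick's formula gives
\[
\E Z_t(\beta)=\sum_{r\ge0}\frac1{r!}\int\prod_{a<a'}\big(1+\zeta(x_a,x_{a'})\big)\,d\mu^{\otimes r}.
\]
We apply Theorem~1 of Ueltschi \cite{Ueltschi} with the constant weight function $1$. It states the following. Suppose that $\mu$ is a finite complex measure, that $|1+\zeta|\le1$, and that $e\int|\zeta(x,x')|\,d|\mu|(x')\le1$ for all $x$. Then the series above is the exponential of its Mayer series, which converges absolutely and is bounded by $e$ times the total mass of $|\mu|$.

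These hypotheses hold for complex $|z|\le1/(eq)$. So the logarithm is analytic and $O(n)$ on this disc. Two independent uniform chords cross with probability $1/3$. Computing two Mayer coefficients and bounding the rest by Cauchy's estimate, we find for $|z|\le1/(2eq)$ that
\[
\log\E Z_t(\beta)=\frac z2\sum_It_I-\frac{z^2}{12}\sum_{I,I'}t_It_{I'}\mathbf 1\{|I\cap I'|\text{ odd}\}+O(z^3n).
\]
Apply this to $t^{[N]}$, divide by $N$, and use \eqref{eq:limit}. Pairs of hyperedges sharing two or more sites contribute $O(1/N)$. Hence $P(\beta^2t)$ has the same expansion, with the double sum replaced by $\sum_id_i^2=\sum_{I,I'}t_It_{I'}|I\cap I'|$. Subtracting,
\[
\log\E Z_t(\beta)-P(\beta^2t)=\frac{z^2}6\sum_{I,I'}t_It_{I'}\big\lfloor|I\cap I'|/2\big\rfloor+O(z^3n).
\]
With $k=|I\cap I'|$ we have $\sum_{i\ne j}c_{ij}^2=\sum_{I,I'}t_It_{I'}k(k-1)$ and $k(k-1)\le2q\lfloor k/2\rfloor$. This proves the inequality. If \eqref{eq:MF} fails, then for every small enough $\beta>0$ its right side is at least a positive multiple of $n$ along a subsequence.
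\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:regular}]
Absorb $\beta^2$ into $t$. Taking all $G_i$ equal in \eqref{eq:P} gives $P(t)\le np_q(\bar d)$. Suppose that all degrees equal $d$. By Schauder's theorem the scalar equation $G=\cD(dG^{q-1}+w_1^\delta)$ has a solution. The tuple $(G,\dots,G)$ then solves \eqref{eq:SDw} with $w=w^\delta$, and by Proposition~\ref{prop:stable} it is the only solution. Hence $P(t,w^\delta)\ge np_q(d)$. Let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:smooth}]
By \eqref{eq:P}, $P$ is an infimum of affine functions of $t$, so it is concave. The function $s\mapsto P(st)$ has slopes in $[0,\frac12\sum_It_I]$. Therefore $p(\beta)=P(\beta^2t)$ satisfies $p''\le p'/\beta\le\sum_It_I$ on $(0,\infty)$ in the sense of distributions. By \eqref{eq:limit}, $p''\ge0$.
\end{proof}

\section{Examples. Comparison with physics derivations}\label{sec:examples}

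\paragraph{The complete hypergraph.} The normalization of \cite{GPSZ,He} corresponds to $t_I=2^{-q}(q-1)!/n^{q-1}$ for $|I|=q$. The degrees are equal and tend to $2^{-q}$, so $\frac1n\log Z_t(\beta)\to p_q(2^{-q}\beta^2)$ for every $\beta$. Writing $g=G/2$ and $\tilde g=\int_0^1e^{\mathrm i\omega\tau}g\,d\tau$, the equation $G=\cD(2^{-q}\beta^2G^{q-1})$ becomes
\[
1/\tilde g=-\mathrm i\omega-\beta^2\widetilde{g^{q-1}}.
\]
This is the equation of \cite{MS}, and we recover the fixed-$q$ limits of \cite{He}.

\paragraph{Lattices.} Put one fermion at each vertex of a discrete torus of dimension $r$. Give equal variance to all $q$-sets of diameter at most $\ell$, normalized so that the degrees are $1$. For side length much larger than $\ell$ the codegrees are $O(\ell^{-r})$. The quantity $\frac1n\log Z_t(\beta)$ therefore tends to $p_q(\beta^2)$ as $\ell\to\infty$. Because Theorem~\ref{thm:main} applies to every sequence, the infinite-volume limit may be taken first.

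The limit $p_4(\beta^2)$ also arises when the hyperedges are the elementary plaquettes and $r\to\infty$, since the codegrees are then at most $1/r$. For the chain of \cite{GQS} with $N$ fermions per cell, the profile is regular and the codegrees are $O(1/N)$. This confirms that the translation-invariant solution used there gives the free energy, uniformly in the length of the chain.

\paragraph{Sparse hypergraphs.} Consider a $q$-uniform hypergraph in which each site lies in $\Delta$ hyperedges of weight $1/\Delta$, and any two hyperedges share at most one site. Then $c_{ij}\le1/\Delta$. Its free energy and ground state energy per site converge to the SYK values whenever $\Delta\to\infty$. Neither expansion nor randomness of the hypergraph is needed.

\paragraph{Several flavors.} Models with finitely many flavors of fixed proportions, such as those of \cite{GR}, are blow-ups up to errors that do not affect the limit. Their free energy is given by \eqref{eq:P}, and by Corollary~\ref{cor:smooth} it has no first-order transition.

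\paragraph{A model outside the class.} If the hyperedges are the sets $\{2j-1,2j,2k-1,2k\}$ with equal weights, all terms commute and $H_t$ is the Sherrington--Kirkpatrick Hamiltonian. Here $c_{2j-1,2j}$ equals the degree, so \eqref{eq:MF} fails.

\section{Open problems}\label{sec:open}

We proved that the Schwinger--Dyson system has a unique solution in the presence of an arbitrarily weak bath $w^\delta$. This is enough to identify the free energy. It does not settle uniqueness for a general profile with no bath, because our stability constant degenerates as $\delta\to0$. A bound uniform in $\delta$ would be a natural step towards analyticity in $\beta$.

Our error term is not explicit. The expansion in the proof of Theorem~\ref{thm:converse} suggests that at fixed $\beta$ the true annealed error is of order $\sum_{i\ne j}c_{ij}^2$.

Theorem~\ref{thm:converse} also shows that \eqref{eq:P} is not the annealed free energy of the Gaussian model with a bounded number of hyperedges per site. We do not know whether the free energy on random regular hypergraphs of fixed degree converges at low temperature. The cavity method of \cite{GPSZ} is a natural starting point for that question.

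\end{document}
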